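\documentclass[11pt,onecolumn]{IEEEtran}
\usepackage{amsmath,amssymb,cite,enumerate}
\newtheorem{definition}{Definition}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{remark}{Remark}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Ec}{\mathcal{E}}
\newcommand{\Nc}{\mathcal{N}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\diag}{diag}
\DeclareMathOperator{\re}{Re}

\begin{document}
\title{A Sharp Threshold for Interference Nulling\\by Large Passive Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We determine how many \emph{passive}, phase-only elements a reflecting surface needs in order to cancel $L$ links of a large wireless network with Rayleigh fading. The answer is $(2+o(1))L$. For the $K$-user interference channel with blocked direct paths, nulling is almost surely impossible with $2K(K-1)$ elements, and it is possible with high probability with $2K(K-1)+5K^{21/11}\log K$ elements. This proves the threshold that Jiang and Yu observed numerically. Above the threshold, every local minimum of the interference power is an exact null, and a descent algorithm converges geometrically from any starting point, in polynomial time. The proof applies cooperative zero-forcing to the \emph{increments} of the phases. With a constant fraction fewer elements, a constant fraction of the interference power survives. With a constant fraction more, the surface also cancels strong direct paths and attains the sum capacity within a constant number of bits per user. The same holds with perfect secrecy against colluding eavesdroppers, once their links are counted in $L$.
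\end{abstract}

\section{Introduction}
A signal that reaches the wrong receiver costs a wireless network rate, confidentiality, or both. Cooperation offers a common remedy: a group of nodes acts as one antenna array and places a null on every unintended receiver. If each node can choose a complex weight, this Zero-Forcing (ZF) is a matter of linear algebra, and $L+1$ nodes can place $L$ nulls.

A reconfigurable intelligent surface supplies a large array at low cost, but its elements are passive and control only their phases \cite{WuZha19}. ZF then asks for a point of a torus inside a given subspace. Since $L$ nulls are $2L$ real equations, about $2L$ elements are necessary. The count says nothing about sufficiency, because an underdetermined real polynomial system need not have a real solution. Convex relaxation does not help either: once the weights may lie inside the unit disc, the zero vector nulls every reflected link.

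Jiang and Yu \cite{JiaYu22} studied this problem for $K$ transmitter--receiver pairs, where $L=K(K-1)$. In their simulations a local algorithm removes all interference as soon as the number of elements slightly exceeds $2K(K-1)$. This raises two questions. Is $2K(K-1)$ the true threshold in a large network? Can a solution be found efficiently near it, although the problem is not convex? We show that both answers are positive.

\subsection{Background and Related Work}
Without help from the environment, the $K$-user interference channel has $K/2$ degrees of freedom \cite{CadJaf08}. Amplify-and-forward relays with freely chosen gains can separate all $K$ pairs, and $K(K-1)+1$ relays suffice \cite{WitRan04}. Mirmohseni and Papadimitratos \cite{MirPap17} used cooperative ZF for secrecy in large networks. They form clusters of relays that outnumber the eavesdroppers and restrict the beam to the null space of the eavesdroppers' channel. Inside this null space they take the top eigenvector of the quadratic form that measures the useful gain.

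Less is known for phase-only arrays. Constant-envelope precoding suppresses multiuser interference when the number of antennas grows and the number of users is fixed \cite{MohLar13}. For line-of-sight channels, \cite{JiaYu22} proves that a sufficiently large surface can null all interference, and gives an alternating projection algorithm with a local convergence guarantee. Bafghi \emph{et al.} \cite{BafJam22} show that the degrees of freedom with a passive surface approach $K$ as the surface grows. Wang \emph{et al.} \cite{Wan24} treat cellular networks with direct paths. From probabilistic and convex-geometric estimates they obtain an element count that is the maximum of $2L$ and a term depending on the strength of those paths. To our knowledge, none of these works proves that exact phase-only solutions exist with $(2+\epsilon)L$ elements for the cascaded channel, whose coefficients are dependent products, or gives a global guarantee for an algorithm.

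Our proof also draws on ideas from other areas. Moving inside the null space of the constraints is classical in discrepancy theory \cite{BecFia81}. Second-order conditions were used to exclude spurious local minima of over-parametrized problems in \cite{BouVorBan16}. Subag \cite{Sub21} and Montanari and Subag \cite{MonSub23} descend along Hessian eigenvectors on the sphere, the latter to solve Gaussian polynomial systems. As in their work, we rely on spectral statistics concentrating strongly enough \cite{GuiZei00} to survive a union bound over all configurations.

\subsection{Our Contributions}
Like \cite{MirPap17}, we study cooperative ZF, but with passive elements, and one step of our descent resembles their beamforming rule. Such a rule cannot be applied to the weights, which must stay on the unit circle. It can be applied to small \emph{changes} of the phases. If the $N$ elements outnumber the $2L$ real constraints, there is a null space of phase increments that no controlled link sees to first order. To second order, such an increment acts like a reduction of the amplitudes of the elements that it moves. We take the top eigenvector of this second-order gain inside the null space. The main technical step shows that the null space is spread evenly over the elements, \emph{simultaneously for all phase configurations}. Hence the gain is always positive.

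The resulting theorem covers an arbitrary set of $L$ links. Once $N$ exceeds $2L$ by a lower-order term, the surface can give these links any prescribed gains in a ball of radius $c(N-2L)$. The squared error has no spurious local minimum, and it can be driven to zero at a geometric rate. For $N\le(2-\epsilon)L$, the best configuration improves on random phases by at most a constant factor. For the interference channel we obtain the threshold of \cite{JiaYu22}. Above it, we find the sum capacity and the secrecy sum capacity within a constant number of bits per user.

Section~\ref{sec:model} gives the model. Section~\ref{sec:above} treats surfaces above the threshold and Section~\ref{sec:below} those below it. Section~\ref{sec:ic} applies the results to interference channels with colluding eavesdroppers, and Section~\ref{sec:disc} discusses their scope.

\section{Network Model and Preliminaries}\label{sec:model}
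\textbf{Notation}: $\T$ is the complex unit circle, $[N]=\{1,\dots,N\}$, and $\ip{x}{y}=\sum_l x_l\bar y_l$. The norm $\|\cdot\|$ is Euclidean for vectors and the operator norm for matrices; $\|\cdot\|_F$ is the Frobenius norm. The all-one vector is $\one$. Logarithms are natural unless a base is shown. The letter $C$ denotes absolute constants that may change from line to line. An event holds with high probability (w.h.p.) if its probability tends to $1$ as $N\to\infty$, along any sequence of networks that satisfies the stated hypotheses.

\textbf{Network model}: There are $M_t$ transmit antennas, $M_r$ receive antennas and a surface with $N$ elements. Let $M=M_t+M_r$. The channel from the transmit antennas to element $n$ is $t_n\in\C^{M_t}$, and the channel from that element to the receive antennas is $r_n\in\C^{M_r}$. All their entries are independent $\mathcal{CN}(0,1)$ variables. They are constant in time and known to the controller. A \emph{configuration} $v\in\T^N$ produces the channel matrix
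\begin{equation}\label{eq:H}
H(v)=H_0+\sum_{n=1}^N v_n r_n t_n^T,
\end{equation}
where $H_0$ contains the direct paths.

\begin{definition}
Let $\Ec\subseteq[M_r]\times[M_t]$ be a fixed set of $L\ge1$ links. Put
\[
a_n=\big(r_n(j)\,t_n(k)\big)_{(j,k)\in\Ec}\in\C^L,\qquad A=[a_1,\dots,a_N].
\]
A target $b\in\C^L$ is \emph{reachable} if $Av=b$ for some $v\in\T^N$. The \emph{residual power} of a configuration is $f_b(v)=\|Av-b\|^2$.
\end{definition}

Nulling the links in $\Ec$ means reaching the restriction of $-H_0$ to $\Ec$. With blocked direct paths the target is $b=0$.

\begin{remark}
A path loss between each antenna and the surface only rescales the rows of $A$. It therefore does not affect whether $b=0$ is reachable.
\end{remark}

\section{Zero-Forcing Above the Threshold}\label{sec:above}
The main result of this section is Theorem~\ref{thm:main}. We reach it in three steps.
\begin{enumerate}
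\item We give a descent scheme, with two deterministic conditions under which it always makes progress (Theorem~\ref{thm:det}).
\item We estimate the quantities in these conditions for the random network (Lemmas~\ref{lem:norm} and~\ref{lem:flat}).
\item We find the number of elements for which both conditions hold.
\end{enumerate}
Assume $N\ge2L+2$, and set
\[
d=\Big\lfloor\frac{N-2L}{2}\Big\rfloor,\qquad \beta=\frac dN<\frac12 .
\]
For $v\in\T^N$ and $S\subset[N]$ with $|S|=N-d$, the \emph{zero-forcing increments} supported on $S$ are
\[
\Nc(v,S)=\Big\{\theta\in\R^S:\ \sum_{n\in S}\theta_nv_na_n=0\Big\}.
\]
This space has dimension at least $N-d-2L\ge d$. Let $\ell(v,S)\in\R^S$ be the diagonal of the orthogonal projection onto it. Its $n$th entry measures how much element $n$ takes part in the null space.

\textbf{Step 1:} The scheme works whenever $\ell(v,S)$ is close to a constant vector.

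\begin{theorem}\label{thm:det}
Suppose that for some $\kappa\in(0,1]$ and $p\ge\beta$,
\begin{align}
\kappa N\|y\|\le\sum_{n=1}^N|\ip{a_n}{y}|&\le7N\|y\| &&\text{for all }y\in\C^L,\label{eq:C1}\\
\|A\|\,\|\ell(v,S)-p\one\|&\le\frac{\kappa\beta^2N}{16} &&\text{for all }v\in\T^N,\ |S|=N-d.\label{eq:C2}
\end{align}
Let $\|b\|\le\kappa d/8$. If $f_b(v)>0$, then $v$ is not a local minimum of $f_b$ on $\T^N$. Moreover, at most one null space computation and one eigenvector computation give a configuration $v'$ with
\begin{equation}\label{eq:contract}
f_b(v')\le\Big(1-\Big(\frac{\kappa\beta^2}{132N}\Big)^2\Big)f_b(v).
\end{equation}
In particular, $b$ is reachable.
\end{theorem}

\begin{IEEEproof}
By duality, the upper bound in \eqref{eq:C1} says that $\|Ax\|\le7N\|x\|_\infty$ for all $x\in\C^N$. Let $y=Av-b\ne0$, so that $\|y\|\le8N$. Define $\mu,\nu\in\R^N$ by
\[
\mu_n+i\nu_n=v_n\ip{a_n}{y}.
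\]
Then
\begin{equation}\label{eq:mu}
\|\mu\|_1+\|\nu\|_1\ge\kappa N\|y\|,\qquad \|\mu\|_1\le56N^2,\qquad \|\mu\|\le\|A\|\|y\|,
\end{equation}
and
\begin{equation}\label{eq:sum}
s:=\sum_n\mu_n=\re\ip{y+b}{y}\ge-\|b\|\|y\|.
\end{equation}
For $\varphi\in\R^N$ let $v^\varphi_n=v_ne^{i\varphi_n}$. Expanding the square gives
\begin{equation}\label{eq:expand}
f_b(v^\varphi)-f_b(v)=-2\sum_n\nu_n\sin\varphi_n-2\sum_n\mu_n(1-\cos\varphi_n)+\|A(v^\varphi-v)\|^2 .
\end{equation}
By \eqref{eq:mu}, one of the following two cases holds.

\emph{Case 1: $\|\nu\|_1\ge\kappa N\|y\|/2$.} Take $\varphi_n=h\,\mathrm{sgn}(\nu_n)$ with $0<h\le1$. Since $\sin h\ge h/2$,
\[
f_b(v^\varphi)-f_b(v)\le-\tfrac12\kappa N\|y\|h+(56+49)N^2h^2 .
\]
This is negative for all small $h$. At $h=\kappa\|y\|/(420N)$ it equals $-\kappa^2\|y\|^2/1680$, which gives \eqref{eq:contract}.

\emph{Case 2: $\|\mu\|_1\ge\kappa N\|y\|/2$.} Let $S$ index the $N-d$ largest entries of $\mu$. Write $\mu^\pm=(\|\mu\|_1\pm s)/2$ for the positive and negative mass of $\mu$. If at least $d$ entries are nonpositive, the discarded entries carry at least a fraction $\beta$ of the negative mass and none of the positive mass. Then $\sum_S\mu_n\ge s+\beta\mu^-$. Otherwise all entries in $S$ are positive, and $\sum_S\mu_n\ge(1-\beta)\mu^+\ge\beta\mu^+$. In either situation, \eqref{eq:sum} gives
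\begin{equation}\label{eq:S}
\sum_{n\in S}\mu_n\ge\frac\beta2\|\mu\|_1-\|b\|\|y\|\ge\frac{\kappa\beta N}{8}\|y\| .
\end{equation}
Consider the quadratic form $\sum_S\mu_n\theta_n^2$ on $\Nc(v,S)$. With $\ell=\ell(v,S)$, its trace is
\[
\sum_{n\in S}\mu_n\ell_n\overset{(a)}{\ge}p\sum_{n\in S}\mu_n-\|\mu\|\,\|\ell-p\one\|
\overset{(b)}{\ge}\frac{\kappa\beta^2N}{16}\|y\| ,
\]
where (a) is the Cauchy--Schwarz inequality and (b) uses \eqref{eq:C2}, \eqref{eq:mu} and \eqref{eq:S}. The dimension of $\Nc(v,S)$ is at most $N$. Hence a top unit eigenvector $\theta\in\Nc(v,S)$, extended by zero outside $S$, satisfies
\[
\sum_n\mu_n\theta_n^2\ge g\|y\|,\qquad g=\kappa\beta^2/16 .
\]
Take $\varphi=\pm h\theta$, with the sign for which $\sum_n\nu_n\sin\varphi_n\ge0$. Because $\varphi$ is zero-forcing, the linear term in $A(v^\varphi-v)$ vanishes:
\[
\|A(v^\varphi-v)\|=\Big\|\sum_nv_na_n(e^{i\varphi_n}-1-i\varphi_n)\Big\|\le\tfrac72Nh^2 .
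\]
Using $|2(1-\cos x)-x^2|\le x^4/12$ in \eqref{eq:expand}, we obtain
\[
f_b(v^\varphi)-f_b(v)\le-g\|y\|h^2+\Big(\frac{56}{12}+\frac{49}{4}\Big)N^2h^4\le-g\|y\|h^2+17N^2h^4 .
\]
This is negative for all small $h>0$. At $h^2=g\|y\|/(34N^2)$ the last expression equals $-g^2\|y\|^2/(68N^2)$, which gives \eqref{eq:contract}.

Finally, $f_b$ attains its minimum on the compact set $\T^N$. By the above, the minimum is zero.
\end{IEEEproof}

\begin{remark}\label{rem:W}
The statement about local minima also holds for $\ip{W(Av-b)}{Av-b}$, for every positive definite $W$. Take $y=W(Av-b)$ in the proof. The inequality in \eqref{eq:sum} is unchanged, and the error terms in the two cases are still $O(h^2)$ and $O(h^4)$.
\end{remark}

\textbf{Step 2:} The next two lemmas control the quantities in \eqref{eq:C1} and \eqref{eq:C2}. They are proved in Appendices~\ref{app:norm} and~\ref{app:flat}.

\begin{lemma}\label{lem:norm}
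There is an absolute constant $\kappa\in(0,1]$ such that, if $N\ge2L$ and $M=o(N)$, then w.h.p. \eqref{eq:C1} holds and $\|A\|\le\sqrt N\log^2N$.
\end{lemma}

\begin{lemma}\label{lem:flat}
If $N\ge2L+2$ and $M\le N$, there is a number $p\ge\beta$ such that w.h.p.
\[
\sup_{v\in\T^N}\ \max_{|S|=N-d}\|\ell(v,S)-p\one\|^2\le C\beta^{-3/2}\sqrt{MN}\,\log N .
\]
\end{lemma}

The uniformity in Lemma~\ref{lem:flat} is needed because the configurations visited by the scheme depend on the channel.

\textbf{Step 3:} Combining the first two steps gives the main result.

\begin{theorem}\label{thm:main}
There is an absolute constant $c\in(0,1)$ with the following property. If
\begin{equation}\label{eq:main}
N-2L\ge N^{10/11}M^{1/11}\log N,
\end{equation}
then w.h.p. the following hold simultaneously for all targets with $\|b\|\le c(N-2L)$.
\begin{enumerate}[(i)]
\item The target $b$ is reachable.
\item Every local minimum of $f_b$ on $\T^N$ satisfies $Av=b$.
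\item From any initial configuration and for any $\delta\in(0,1)$, the scheme of Theorem~\ref{thm:det} achieves $\|Av-b\|\le\delta$ within $O(N^3\log(N/\delta))$ iterations.
\end{enumerate}
On the same event, $\|Av\|\le7N$ for every configuration.
\end{theorem}

\begin{IEEEproof}
For large $N$, \eqref{eq:main} gives $M\le N/\log^{11}N$ and $N-2L\ge2$. Thus both lemmas apply, and $d\ge(N-2L)/3$. It follows that $M/N\le(3\beta/\log N)^{11}$. Therefore, w.h.p., for all $v$ and $S$,
\[
\|A\|^2\|\ell(v,S)-p\one\|^2\le CN^2\beta^{-3/2}\Big(\frac MN\Big)^{1/2}\log^5N\le\frac{C\beta^4N^2}{\sqrt{\log N}} .
\]
So \eqref{eq:C2} holds for large $N$. Apply Theorem~\ref{thm:det} with $c=\kappa/24$. For (iii), note that $f_b\le64N^2$ and $\beta^{-4}=O(N)$. The last claim follows from \eqref{eq:C1}.
\end{IEEEproof}

If $M\log^{11}N=o(N)$, the right side of \eqref{eq:main} is $o(N)$. Then $N\ge(2+\epsilon)L$ suffices for any fixed $\epsilon>0$, and the radius of the reachable ball has the optimal order $N$.

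\section{Residual Interference Below the Threshold}\label{sec:below}
The first part of the next theorem makes the count of real equations precise. The second part shows that approximate nulling has the same threshold. For comparison, a fixed or randomly chosen configuration has $\E\|Av\|^2=NL$.

\begin{theorem}\label{thm:conv}
Let $b$ be deterministic, or independent of $A$.
\begin{enumerate}[(i)]
\item If $N<2L$, or if $b=0$ and $N\le2L$, then almost surely $b$ is not reachable.
\item For every $\epsilon>0$ there is $\eta>0$ such that, if $N\le(2-\epsilon)L$ and $M=o(N)$, then w.h.p. $\min_vf_b(v)\ge\eta NL$.
\end{enumerate}
\end{theorem}

\begin{IEEEproof}
Condition on $b$. Let $R=[r_1,\dots,r_N]$, let $R_k$ consist of the rows $j$ of $R$ with $(j,k)\in\Ec$, and let $\tau_k=(t_n(k))_{n\in[N]}$. The equation $Av=b$ reads
\[
R_k\diag(v)\,\tau_k=b_k,\qquad k\in[M_t].
\]

(i) Suppose that some $R_k$ has more than $N$ rows. Almost surely $R_k$ is injective, $\tau_k\ne0$, and $b_k$ is either zero or outside the range of $R_k$. Then there is no solution.

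Otherwise all $R_k$ are almost surely onto, and we fix them. The map $(v,\tau)\mapsto Av$ is then a submersion. Its fiber over $b$ is a manifold of real dimension $N+2NM_t-2L$. If $N<2L$, the projection of this manifold to the $2NM_t$-dimensional space of $\tau$ has measure zero. If $b=0$ we may normalize $v_1=1$, which lowers the dimension by one.

(ii) Since $M=o(N)$, we have $RR^\dagger\succeq(N/4)I$ w.h.p. \cite[Theorem~5.39]{Ver12}. Fix such an $R$. For fixed $v$, the vector $Av$ is complex Gaussian with covariance $\bigoplus_kR_kR_k^\dagger\succeq(N/4)I$. A ball of radius $x$ in $\C^L$ has volume $\pi^Lx^{2L}/L!$, so
\[
\Pr\big(\|Av-b\|\le x\big)\le\Big(\frac{4ex^2}{NL}\Big)^L .
\]
Take $x=16\pi\sqrt{NL}/Q$ and a union bound over the $Q^N$ configurations made of $Q$th roots of unity. The total probability is at most $(CQ^{-\epsilon})^L$. It tends to zero if $Q$ is a large constant depending on $\epsilon$.

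By Lemma~\ref{lem:aux}(ii) in Appendix~\ref{app:aux}, Chebyshev's inequality and $N\le2L$, w.h.p. $\|Az\|\le8\sqrt{NL}\|z\|_\infty$ for all $z$. Rounding a configuration to the grid therefore moves $Av$ by at most $x/2$. Hence $\|Av-b\|\ge x/2$ for every $v\in\T^N$.
\end{IEEEproof}

\section{Interference Channels and Colluding Eavesdroppers}\label{sec:ic}
Consider $K$ single-antenna pairs and $n_e\ge0$ single-antenna eavesdroppers, so that $M_t=K$ and $M_r=K+n_e$. The number of unwanted links is
\[
L_0=K(K-1+n_e).
\]
The transmitters encode independently, each with average power $P$. The noise at each antenna is independent $\mathcal{CN}(0,1)$. The surface may follow any deterministic schedule of configurations that does not depend on the messages. Let $C_\Sigma$ be the sum capacity. Let $C^s_\Sigma\le C_\Sigma$ be the sum capacity when the joint observation of all eavesdroppers must be independent of the messages.

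\begin{theorem}\label{thm:ic}
Let $K\to\infty$, with $n_e$ bounded by a polynomial in $K$.
\begin{enumerate}[(i)]
\item Let $n_e=0$ and $H_0=0$. If $N\le2K(K-1)$, then almost surely no configuration nulls all interference. If
\[
N\ge2K(K-1)+5K^{21/11}\log K,
\]
then w.h.p. some configuration makes $H(v)$ a positive multiple of the identity.
\item If $N<2L_0$ and $H_0$ is independent of the other channels, then almost surely no configuration nulls all unwanted links.
\item For every $\epsilon>0$ there is $c_\epsilon>0$ such that, if $N\ge(2+\epsilon)L_0$, the following holds w.h.p. For every $H_0$ with $\|H_0\|_F\le c_\epsilon N$, some configuration nulls all unwanted links and gives every desired link the gain $c_\epsilon N/\sqrt K$. Moreover, for all $P>0$,
\[
K\log_2\Big(1+\frac{c_\epsilon^2PN^2}{K}\Big)\le C^s_\Sigma\le C_\Sigma\le K\log_2\Big(1+\frac{64PN^2}{K}\Big)+K .
\]
\end{enumerate}
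\end{theorem}

\begin{IEEEproof}
The impossibility statements are Theorem~\ref{thm:conv}(i), applied to the unwanted links. For the other statements let $\Ec$ contain all links, so that $L=L_0+K$ and $M=2K+n_e\le2L/K$.

In (i), $L=K^2$ and $M=2K$. At the smallest allowed $N$, the right side of \eqref{eq:main} is $(4+o(1))K^{21/11}\log K$, so \eqref{eq:main} holds. For larger $N$ the left side grows faster than the right side. Apply Theorem~\ref{thm:main} to a small positive multiple of the identity.

In (iii), for large $K$ we have $N-2L\ge\epsilon N/(4+2\epsilon)$ and $M\log^{11}N/N\le\log^{11}(2L)/K\to0$. Hence \eqref{eq:main} holds. Let $c_\epsilon=c\epsilon/(8+4\epsilon)$, and let $D$ be the required channel matrix, so that $\|D\|_F=c_\epsilon N$. Then $\|D-H_0\|_F\le c(N-2L)$, and Theorem~\ref{thm:main} gives $v$ with $H(v)=D$. The pairs now have separate Gaussian channels, and the eavesdroppers receive only noise. This proves the lower bound.

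For the upper bound, consider a code of length $n_t$. At time $u$, let $P_{k,u}$ be the variance of the input of transmitter $k$, and let $h_{k,u}$ be its channel to the $K$ legitimate receivers. By the last claim of Theorem~\ref{thm:main}, $\sum_k\|h_{k,u}\|^2\le64N^2$. Up to the vanishing term in Fano's inequality, the sum rate $R_\Sigma$ satisfies
\begin{align*}
R_\Sigma&\overset{(a)}{\le}\frac1{n_t}\sum_{u,k}\log_2\big(1+P_{k,u}\|h_{k,u}\|^2\big)\\
&\le\frac1{n_t}\sum_{u,k}\Big[\log_2\Big(1+\frac{P_{k,u}}P\Big)+\log_2\big(1+P\|h_{k,u}\|^2\big)\Big]
\overset{(b)}{\le}K+K\log_2\Big(1+\frac{64PN^2}{K}\Big).
\end{align*}
In (a) we let the receivers cooperate and apply Hadamard's inequality to the log-determinant bound, in which the input covariance is diagonal. Step (b) is Jensen's inequality.
\end{IEEEproof}

\section{Discussion and Conclusion}\label{sec:disc}
\textbf{Comparison with earlier results}: Table~\ref{tbl} summarizes the case of $K$ pairs with blocked direct paths. To first order, giving up amplitude control doubles the number of elements. It does not make the design computationally hard. For $W=(AA^\dagger)^{-1}$, the objective in Remark~\ref{rem:W} is the squared distance from $v$ to the ZF subspace. This is the quantity that the algorithm of \cite{JiaYu22} decreases, so that algorithm meets no spurious local minimum either. We have not shown that it escapes saddle points. Our convergence guarantee is for the scheme of Theorem~\ref{thm:det}.

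\begin{table}[h]
\renewcommand{\arraystretch}{1.3}
\caption{Elements used to null all interference among $K$ pairs}\label{tbl}
\centering
\begin{tabular}{|l|l|l|}
\hline
Setting & Number of elements & Algorithmic guarantee\\
\hline
Complex gains \cite{WitRan04} & $K(K-1)+1$ & Linear system\\
Phases, line of sight \cite{JiaYu22} & Sufficiently many & Local convergence\\
Phases, fading \cite{JiaYu22} & About $2K(K-1)$, by simulation & Local convergence\\
Phases, Rayleigh fading (this paper) & $2K(K-1)+O(K^{21/11}\log K)$ & Global, polynomial time\\
\hline
\end{tabular}
\end{table}

\textbf{Direct paths}: For $n_e=0$ and $N=\Theta(K^2)$, Theorem~\ref{thm:ic}(iii) allows every direct path to have a power of order $N$ times that of a single reflected path. This order cannot be improved, because $\|Av\|\le7N$.

\textbf{Width of the transition}: We have determined the leading term of the threshold, but not the exact minimum $N$. The exponent $21/11$ was not optimized, and our bounds become effective only for very large $K$. Whether $2K(K-1)+O(1)$ elements suffice remains open.

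\textbf{Channel assumptions}: We assumed independent Rayleigh fading, continuous phases and full channel knowledge, including the channels of the eavesdroppers, as in \cite{MirPap17}. Lemma~\ref{lem:flat} uses the statistical symmetry between elements. Correlated and pure line-of-sight channels lack this symmetry and are not covered.

\appendices
\section{Auxiliary Estimates}\label{app:aux}
We use the following standard facts. If $\Phi$ is a $\Lambda$-Lipschitz real function of independent $\mathcal{CN}(0,1)$ variables, and $m$ is its mean or a median, then
\begin{equation}\label{eq:conc}
\Pr(\Phi>m+x)\le e^{-x^2/\Lambda^2}.
\end{equation}
If $\Phi$ is only locally Lipschitz, the Gaussian Poincar\'e inequality gives $\mathrm{Var}\,\Phi\le\E\|\nabla\Phi\|^2$. These facts, and the symmetrization and contraction inequalities used below, are in \cite{BouLugMas13}. For independent positive semidefinite $L\times L$ matrices $W_n$, Rudelson's inequality, in the form given in \cite{Tro16}, states that
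\begin{equation}\label{eq:rud}
\E\Big\|\sum_nW_n\Big\|\le2\Big\|\sum_n\E W_n\Big\|+C\log(2L)\,\E\max_n\|W_n\|.
\end{equation}

\begin{lemma}\label{lem:aux}
\begin{enumerate}[(i)]
\item For every unit vector $y\in\C^L$,
\[
\E|\ip{a_n}{y}|^2=1,\qquad \E|\ip{a_n}{y}|^{-3/2}\le C,\qquad \E|\re\ip{a_n}{y}|^{-2/3}\le C .
\]
\item Let $\Psi=\max_{\|x\|_\infty\le1}\|Ax\|=\max_{\|y\|\le1}\sum_n|\ip{a_n}{y}|$. Then $\E\Psi\le2N+4\sqrt{NL}$ and $\mathrm{Var}\,\Psi\le NM$.
\end{enumerate}
\end{lemma}

\begin{IEEEproof}
(i) We have $\ip{a_n}{y}=r_n^TYt_n$ for a matrix $Y$ with $\|Y\|_F=1$. Condition on $r_n$ and use the singular value decomposition of $Y$. The variable has the law of $\sigma g_0$, where $\sigma^2=\sum_{l\ge1}q_l|g_l|^2$, the $g_l$ are independent $\mathcal{CN}(0,1)$, and the weights $q_l\ge0$ sum to one. By convexity, $\E\sigma^{-\gamma}\le\E|g_0|^{-\gamma}<\infty$ for $0<\gamma<2$. Also $\E|\re g_0|^{-2/3}<\infty$. The three claims follow.

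(ii) Separating real and imaginary parts gives $\Psi\le2\max_{\|y\|\le1}\sum_n|\re\ip{a_n}{y}|$. Let $\xi_n$ be independent random signs. Symmetrization and contraction bound the expectation of this maximum by
\[
N+2\,\E\Big\|\sum_n\xi_na_n\Big\|\le N+2\sqrt{NL}.
\]
Next, $Ax$ is the restriction to $\Ec$ of $R\diag(x)T^T$, where $R=[r_1,\dots,r_N]$ and $T=[t_1,\dots,t_N]$. So $\Psi$ is a locally Lipschitz function of $(R,T)$, with $\|\nabla\Psi\|^2\le\|R\|_F^2+\|T\|_F^2$. The right side has mean $NM$.
\end{IEEEproof}

\section{Proof of Lemma~\ref{lem:norm}}\label{app:norm}
Since $L\le N/2$, Lemma~\ref{lem:aux}(ii) gives $\E\Psi\le5N$ and $\mathrm{Var}\,\Psi=o(N^2)$. Thus $\Psi\le7N$ w.h.p., which is the upper bound in \eqref{eq:C1}.

For the lower bound, fix a unit vector $y$. The inequality $e^{-x}\le x^{-3/2}$ and Lemma~\ref{lem:aux}(i) give $\E e^{-|\ip{a_n}{y}|/\kappa}\le C\kappa^{3/2}$. By independence of the columns,
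\[
\Pr\Big(\sum_n|\ip{a_n}{y}|\le2\kappa N\Big)\le(Ce^2\kappa^{3/2})^N .
\]
The unit sphere of $\C^L$ has a $(\kappa/7)$-net with at most $(21/\kappa)^{2L}\le(21/\kappa)^N$ points. The union bound over this net is $(C\kappa^{1/2})^N$, which tends to zero for a small absolute $\kappa$. On the event $\Psi\le7N$, passing from the net to the sphere loses at most $\kappa N$.

Finally, $\E a_na_n^\dagger=I$, and
\[
\E\max_n\|a_n\|^2\le L\cdot\E\max_{n,j}|r_n(j)|^2\cdot\E\max_{n,k}|t_n(k)|^2\le CN\log^2N .
\]
By \eqref{eq:rud}, $\E\|A\|^2\le CN\log^3N$. Markov's inequality gives $\|A\|^2\le N\log^4N$ w.h.p. \hfill$\blacksquare$

\section{Proof of Lemma~\ref{lem:flat}}\label{app:flat}
The projection onto a null space is not a continuous function of the channel. We therefore prove concentration for a smoothed projection and bound the smoothing error. Set
\[
\lambda=\beta^{3/2}\sqrt{M/N}\,\log N,\qquad
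\Delta^2=\beta^{-3/2}\sqrt{MN}\,\log N=\frac{\lambda N}{\beta^3}=\frac{M\log^2N}{\lambda}.
\]
We must show that $\|\ell(v,S)-p\one\|\le C\Delta$ for all $v$ and $S$.

\emph{Smoothing:} Regard $z_n=v_na_n$ as a vector in $\R^{2L}$. Let $J=N^{-1/2}[z_n]_{n\in S}$, and let $\Pi$ be the orthogonal projection onto $\ker J=\Nc(v,S)$. Define
\[
\Pi_\lambda=\lambda(\lambda I+J^TJ)^{-1},\qquad G=\lambda(\lambda I+JJ^T)^{-1}.
\]
The nonzero eigenvalues of $\Pi_\lambda-\Pi$ are $\lambda/(\lambda+\sigma^2)$, where $\sigma$ runs over the nonzero singular values of $J$. They are also eigenvalues of $G$. Hence
\begin{equation}\label{eq:smooth}
\tr\Pi_\lambda\ge d,\qquad \|\Pi_\lambda-\Pi\|_F^2\le\|G\|_F^2\le\tr G .
\end{equation}
The derivative of $\Pi_\lambda$ in a direction $\dot J$ is $-\lambda^{-1}\Pi_\lambda(\dot J^TJ+J^T\dot J)\Pi_\lambda$. We have $\|\Pi_\lambda\|\le1$ and $\|J\Pi_\lambda\|\le\sqrt\lambda/2$. So $J\mapsto\Pi_\lambda$ is $\lambda^{-1/2}$-Lipschitz in the Frobenius norm. The same holds for $J\mapsto G$.

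\emph{The smoothing error at one configuration:} Fix $v$ and $S$. For $n\in S$, let $G_n$ be the matrix $G$ computed without column $n$. It is independent of $z_n$, and $G_n\succeq G$. The Schur complement formula gives
\[
(\Pi_\lambda)_{nn}=\Big(1+\frac{z_n^TG_nz_n}{\lambda N}\Big)^{-1}\le\Big(\frac{\lambda N}{z_n^TG_nz_n}\Big)^{1/3}.
\]
The ratio $z_n^TG_nz_n/\tr G_n$ is a convex combination of the numbers $(e^Tz_n)^2$, where $e$ runs over an orthonormal eigenbasis of $G_n$. Convexity of $x^{-1/3}$ and Lemma~\ref{lem:aux}(i), applied conditionally on $G_n$, yield
\[
\E\big[(\tr G)^{1/3}(\Pi_\lambda)_{nn}\big]\le\E\big[(\tr G_n)^{1/3}(\Pi_\lambda)_{nn}\big]\le C(\lambda N)^{1/3}.
\]
Sum over $n\in S$ and use $\tr\Pi_\lambda\ge\beta N$. This gives $\E(\tr G)^{1/3}\le C(\lambda N)^{1/3}/\beta=C\Delta^{2/3}$. By Markov's inequality and \eqref{eq:smooth},
\begin{equation}\label{eq:med}
\Pr\big(\|G\|_F\le C\Delta\big)\ge\tfrac34 .
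\end{equation}

\emph{Clipping and symmetry:} Project every entry of $R$ and $T$ onto the disc of radius $\sqrt{3\log N}$. With probability at least $1-NM\cdot N^{-3}\ge1-1/N$ this changes nothing. It therefore suffices to prove the lemma for the clipped channel, which we use from now on. By \eqref{eq:med}, for large $N$ the median of $\|G\|_F$ is still at most $C\Delta$.

Clipping commutes with multiplication by a phase, so the phase $v_n$ can be absorbed into $t_n$. Thus the columns $z_n$ are independent and identically distributed, with a law that does not depend on $v$. Consequently
\[
p=\E(\Pi_\lambda)_{nn}
\]
is the same number for all $v$, $S$ and $n\in S$. By \eqref{eq:smooth}, $p\ge d/|S|\ge\beta$.

The clipped vectors satisfy $\|r_n\|,\|t_n\|\le\rho:=\sqrt{3M\log N}$, and clipping is $1$-Lipschitz. So $J$ is a $\sqrt{2/N}\,\rho$-Lipschitz function of the original Gaussian variables. Both $\Pi_\lambda$ and $G$ are then $\Lambda$-Lipschitz functions of these variables, with
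\[
\Lambda^2=\frac{2\rho^2}{\lambda N}=\frac{6\Delta^2}{N\log N}.
\]

\emph{Union bound:} Let $\ell_\lambda$ be the diagonal of $\Pi_\lambda$, and put $x=\sqrt{18}\,\Delta$. Fix $v$, $S$ and a unit vector $w\in\R^S$. By \eqref{eq:conc}, each of the events
\[
w^T(\ell_\lambda-p\one)>x,\qquad \|G\|_F>C\Delta+x
\]
has probability at most $e^{-x^2/\Lambda^2}=N^{-3N}$. Take a union bound over the $N^{2N}$ configurations made of $N^2$th roots of unity, the at most $2^N$ sets $S$, and a $\frac12$-net of at most $5^N$ vectors $w$. The total probability is at most $2(10/N)^N$. Hence, w.h.p., for all grid configurations and all $S$,
\[
\|\ell_\lambda-p\one\|\le2x,\qquad \|G\|_F\le C\Delta+x .
\]
Since $\|a_n\|\le\rho^2$, rounding an arbitrary $v$ to the grid changes $J$ by at most $\pi\rho^2/N^2$ in Frobenius norm. It therefore changes $\Pi_\lambda$ and $G$ by at most $\pi\rho^2N^{-2}\lambda^{-1/2}\le\Delta$. By \eqref{eq:smooth}, for all $v\in\T^N$ and all $S$,
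\[
\|\ell(v,S)-p\one\|\le\|\ell_\lambda-p\one\|+\|G\|_F\le C\Delta .
\]
\hfill$\blacksquare$

\begin{thebibliography}{99}
\bibitem{WuZha19} Q.~Wu and R.~Zhang, ``Intelligent reflecting surface enhanced wireless network via joint active and passive beamforming,'' \emph{IEEE Trans. Wireless Commun.}, vol.~18, no.~11, 2019.

\bibitem{JiaYu22} T.~Jiang and W.~Yu, ``Interference nulling using reconfigurable intelligent surface,'' \emph{IEEE J. Sel. Areas Commun.}, vol.~40, no.~5, 2022.

\bibitem{CadJaf08} V.~R. Cadambe and S.~A. Jafar, ``Interference alignment and degrees of freedom of the $K$-user interference channel,'' \emph{IEEE Trans. Inf. Theory}, vol.~54, no.~8, 2008.

\bibitem{WitRan04} A.~Wittneben and B.~Rankov, ``Distributed antenna systems and linear relaying for gigabit MIMO wireless,'' in \emph{Proc. IEEE VTC (Fall)}, 2004.

\bibitem{MirPap17} M.~Mirmohseni and P.~Papadimitratos, ``Secrecy capacity scaling in large cooperative wireless networks,'' \emph{IEEE Trans. Inf. Theory}, vol.~63, no.~3, 2017; arXiv preprint, Dec. 2013.

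\bibitem{MohLar13} S.~K. Mohammed and E.~G. Larsson, ``Per-antenna constant envelope precoding for large multi-user MIMO systems,'' \emph{IEEE Trans. Commun.}, vol.~61, no.~3, 2013.

\bibitem{BafJam22} A.~H.~A. Bafghi, V.~Jamali, M.~Nasiri-Kenari, and R.~Schober, ``Degrees of freedom of the $K$-user interference channel assisted by active and passive IRSs,'' \emph{IEEE Trans. Commun.}, vol.~70, no.~5, 2022.

\bibitem{Wan24} J.~Wang \emph{et al.}, ``Achieving interference-free degrees of freedom in cellular networks via RIS,'' arXiv preprint, 2024.

\bibitem{BecFia81} J.~Beck and T.~Fiala, ``\,`Integer-making' theorems,'' \emph{Discrete Appl. Math.}, vol.~3, 1981.

\bibitem{BouVorBan16} N.~Boumal, V.~Voroninski, and A.~S. Bandeira, ``The non-convex Burer--Monteiro approach works on smooth semidefinite programs,'' in \emph{Proc. NIPS}, 2016.

\bibitem{Sub21} E.~Subag, ``Following the ground states of full-RSB spherical spin glasses,'' \emph{Comm. Pure Appl. Math.}, vol.~74, no.~5, 2021.

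\bibitem{MonSub23} A.~Montanari and E.~Subag, ``Solving overparametrized systems of random equations: I. Model and algorithms for approximate solutions,'' arXiv preprint, 2023.

\bibitem{GuiZei00} A.~Guionnet and O.~Zeitouni, ``Concentration of the spectral measure for large matrices,'' \emph{Electron. Commun. Probab.}, vol.~5, 2000.

\bibitem{Ver12} R.~Vershynin, ``Introduction to the non-asymptotic analysis of random matrices,'' in \emph{Compressed Sensing: Theory and Applications}. Cambridge Univ. Press, 2012.

\bibitem{BouLugMas13} S.~Boucheron, G.~Lugosi, and P.~Massart, \emph{Concentration Inequalities}. Oxford Univ. Press, 2013.

\bibitem{Tro16} J.~A. Tropp, ``The expected norm of a sum of independent random matrices: An elementary approach,'' in \emph{High Dimensional Probability VII}. Birkh\"auser, 2016.
\end{thebibliography}

\end{document}
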